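\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\bX}{{\bf X}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
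\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\II}{{\rm II}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\title[Recognizing Fano manifolds by scrolls]{Recognizing the ${\rm G}_2$-horospherical manifold and linear sections of Grassmannians by rational normal scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang and Li showed that a 7-dimensional Fano manifold of Picard number 1 whose VMRT is the scroll $S(1,3)$ is the ${\rm G}_2$-horospherical manifold $\bX$. We remove the assumption on the dimension and let the scroll vary. Suppose that the VMRT of a Fano manifold of Picard number 1 is, in its linear span, a scroll $S(a_1,\dots,a_p)$ with $p\geq 2$ and at least half of the $a_i$ equal to 1. If $p\geq 3$, suppose also that the family of minimal rational curves is unsplit. We prove that the manifold is either $\bX$ or a linear section of a Grassmannian of lines. The bound of one half cannot be lowered. The proof uses the planes swept out by the directrix lines of the scroll, and needs no homogeneous model.
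\end{abstract}

\maketitle

\section{Introduction}\label{s.I}

All varieties and maps are defined over $\C$, and the word `general' refers to the Zariski topology. Unless stated otherwise, $\BP V$ is the set of lines through the origin of $V$. We write VMRT for the variety of minimal rational tangents at a general point (Definition \ref{d.VMRT}).

Let $\bX$ be the ${\rm G}_2$-horospherical manifold of Picard number 1, a Fano 7-fold from Pasquier's list \cite{Pa}. For integers $1\leq a_1\leq\dots\leq a_p$ with sum $d$, let
$$S(a_1,\dots,a_p)=\BP(\sO(-a_1)\oplus\dots\oplus\sO(-a_p))\subset\BP^{p+d-1}$$
be the rational normal scroll of dimension $p$ and degree $d$. We say that a VMRT {\em is} this scroll if it is projectively isomorphic to it inside its linear span. The span may have any codimension. The VMRT of $\bX$ is $S(1,3)$ and spans a hyperplane (Corollary 7.6 of \cite{HL}). Hwang and Li proved the following converse (Theorem 1.4 of \cite{HL}).

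\begin{theorem}\label{t.HL}
A 7-dimensional Fano manifold of Picard number 1 whose VMRT is $S(1,3)$ is biregular to $\bX$.
\end{theorem}

Several other recognition theorems concern scrolls. Mok's theorem \cite{Mk}, extended in \cite{HH}, covers the Grassmannians of lines, where the VMRT is $S(1,\dots,1)$. Hwang and Li \cite{HL21} covered their smooth hyperplane sections, where it is $S(1,\dots,1,2)$. Hong and Kim \cite{HK} covered the remaining smooth horospherical varieties of Picard number 1. Among these, the one of type $(B_m,\alpha_{m-1},\alpha_m)$ has VMRT $S(1,2,\dots,2)$. Each of these results starts from a known model with a large automorphism group, prescribes both the scroll and the dimension, and compares a geometric structure with that of the model. This leaves two questions. Which scrolls are VMRTs of Fano manifolds of Picard number 1? And which manifolds have them, when the dimension is not prescribed?

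Our goal is to answer both questions in the following range.

\begin{theorem}\label{t.main}
Let $X$ be a Fano manifold of Picard number 1, of any dimension, with a minimal dominating component $\sK$ whose VMRT is $S(a_1,\dots,a_p)$, where $p\geq 2$. Assume that at least half of the $a_i$ are equal to $1$. If $p\geq 3$, assume that $\sK$ is unsplit. Put $d=\sum a_i$. Then one of the following holds.
\begin{itemize}
\item[(i)] The scroll is $S(1,3)$ and $X$ is biregular to $\bX$.
\item[(ii)] All $a_i$ are at most $2$, and $X$ is biregular to a smooth transversal linear section of $\Gr(2,d+2)$ of codimension $d-p$.
\end{itemize}
\end{theorem}

Unsplit means proper. It holds, for instance, when the members of $\sK$ have degree 1 for an ample line bundle. For $p=2$ there is no such hypothesis, and we get the following strengthening of Theorem \ref{t.HL}.

\begin{theorem}\label{t.surface}
Let $X$ be a Fano manifold of Picard number 1, of any dimension, whose VMRT is $S(1,a)$. Then $a\leq 3$. For $a=1,2,3$, respectively, $X$ is $\Gr(2,4)$, a smooth hyperplane section of $\Gr(2,5)$, or $\bX$.
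\end{theorem}

The numerical hypothesis of Theorem \ref{t.main} holds for every scroll with $d\leq 3p/2$, but it puts no bound on $d$. So the theorem excludes infinitely many scrolls in each dimension $p$. It also singles out $\bX$ in two ways.

\begin{corollary}\label{c.main}
Under the assumptions of Theorem \ref{t.main}, if the VMRT is linearly degenerate, or if $a_p-a_1\geq 2$, then $X$ is biregular to $\bX$.
\end{corollary}

Let $s$ be the number of $a_i$ equal to 1. Every scroll in (ii) with $2s\geq p$ occurs, for a general linear section. The bound $2s\geq p$ cannot be replaced by $2s\geq p-1$: the horospherical variety of type $(B_3,\alpha_2,\alpha_3)$ is covered by lines, has dimension 9, and has VMRT $S(1,2,2)$. We do not settle the classification under the sole condition $a_1=1$. Nor do we know whether unsplitness can be dropped for $p\geq 3$. It is used only in Section \ref{s.special}.

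The lines of the scroll that are transversal to its rulings sweep out planes in $X$, which we call $\beta$-planes. In Section \ref{s.planes} we compute their normal bundles. Section \ref{s.surface} treats $p=2$, where the $\beta$-planes are the leaves of a foliation. For $\bX$ this is the foliation studied by Kanemitsu \cite{Ka}. We handle its family of leaves in the manner of Araujo and Druel \cite{AD} and reduce to a theorem of Watanabe \cite{Wa}. This gives a proof of Theorem \ref{t.HL} without Cartan connections. Section \ref{s.special} contains the key step for $p\geq 3$: every line in a general $\beta$-plane is free. A non-free line would produce a vector bundle on $\BP^s$ whose rank is too small for its Chern classes. In Section \ref{s.map} we use this to construct a map to $\Gr(2,d+2)$. There we follow the principle of \cite{HM97} that curvature vanishes along rational curves. The proofs are completed in Section \ref{s.proof}.

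\section{Varieties of minimal rational tangents and linear spaces}\label{s.planes}

\begin{definition}\label{d.VMRT}
A {\em minimal dominating component} on a projective manifold $X$ is a component $\sK$ of the normalized space of rational curves whose members through a general point $x$ form a nonempty complete family. Let $\mu:\sU\to X$ be its universal family and $\tau:\sU\dasharrow\BP TX$ the map taking tangent directions. The {\em VMRT} at $x$ is $\sC_x=\tau(\mu^{-1}(x))$. Put $p=\dim\sC_x$ and $n=\dim X$. A member is {\em standard} if $TX$ pulls back to $\sO(2)\oplus\sO(1)^p\oplus\sO^{n-p-1}$ on it. Let $\sU^o\subset\sU$ be the open set lying over the standard members.
\end{definition}

We use the following facts (see \cite{Hw01}, \cite{Ke}, \cite{HM04}). For general $x$, the map $\tau:\mu^{-1}(x)\to\sC_x$ is the normalization, and it is an immersion exactly at the standard members. On $\sU^o$ the map $\mu$ is smooth and $\tau$ is an immersion. At a standard member through any point $x$, the affine tangent space of $\tau(\sU^o_x)$ is the fiber at $x$ of the positive part $\sO(2)\oplus\sO(1)^p$. A general member of $\sK$ avoids any given subset of codimension 2.

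\begin{setup}\label{setup}
$X$ is a Fano manifold of Picard number 1 and dimension $n$. Its VMRT is $S(a_1,\dots,a_p)$, with $p\geq2$ and $a_1=1$, and is not $S(1,1)$. Put
$$d=\sum a_i,\qquad s=\#\{i: a_i=1\},\qquad c=n-p-d\geq 0.$$
Fix a Zariski open set $X_1\subset X$ over which $\mu$ is a smooth family of these scrolls. All members of $\sK$ meeting $X_1$ are standard.
\end{setup}

For $x\in X_1$ we have $\sC_x=\BP E$, where $E=\bigoplus\sO(-a_i)\subset T_xX\otimes\sO_{\BP^1}$ has quotient $\sO(1)^d\oplus\sO^c$. The fibers of $\BP E\to\BP^1$ are the {\em rulings}. The lines which are sections are the {\em directrices}, and they form a $\BP^{s-1}$. The following holds for every rational normal scroll, as one checks on each summand of $E$.
\begin{equation}\label{e.scroll}
\parbox{0.85\textwidth}{The derivative $E\otimes T\BP^1\to (T_xX\otimes \sO)/E$ is an injection of bundles. If $c=0$, its cokernel is $\sO(2)^{d-p}$ and its image lies in no proper direct summand of $\sO(1)^d$.}
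\end{equation}

The first case of the next lemma is well known (compare \cite{Ar}).

\begin{lemma}\label{l.span}
Let $T$ be a smooth variety, $x:T\to X$ a morphism and $J\subset x^*TX$ a subbundle of rank $j$. Suppose that $\BP J\to\BP TX$ lifts to a morphism to $\sU^o$ over an open set $T^o$. Suppose that $T^o=T$, or that $\sK$ is unsplit and $T\setminus T^o$ has codimension at least 2. Then there is a $\BP^j$-bundle over $T$, with a section and a morphism to $X$, with the following properties. The section is mapped by $x$. The lines through the section go to members of $\sK$. The differential along the fibers at the section is the inclusion of $J$. The fibers over $T^o$ are immersed.
\end{lemma}

\begin{proof}
We first extend the lift in the second case. Let $\nu:Y\to\BP J$ be the normalization of its graph in $\BP J\times\sU$. The natural map $\mu^*\Omega_X\to\omega_{\sU/\sK}$ shows that $\omega_{\sU/\sK}$ pulls back to $\nu^*\sO(1)\otimes\sO(D)$, with $D$ effective and $\nu$-exceptional. A complete curve in a fiber of $\mu$ gives a ruled surface with a contracted section, which has negative self-intersection. So $\omega_{\sU/\sK}$ is positive on such a curve. The negativity lemma (Lemma 3.39 of \cite{KM}) gives $D=0$. Then $\nu$ is finite, hence an isomorphism.

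In both cases the universal family pulls back to a $\BP^1$-bundle over $\BP J$ with a section of normal bundle $\sO(-1)$. As $H^1(\BP^{j-1},\sO(1))=0$, this is the blow-up of a $\BP^j$-bundle along a section, and the map to $X$ descends. Along a standard line through the section, the differential is a map $\sO(2)\oplus\sO(1)^{j-1}\to\sO(2)\oplus\sO(1)^p$. It is injective at one point, hence everywhere.
\end{proof}

\begin{definition}
By Lemma \ref{l.span}, a ruling at $x\in X_1$ gives an immersed $P=\BP^p$ in $X$, called an {\em $\alpha$-space}. A directrix gives an immersed $\Pi=\BP^2$, called a {\em $\beta$-plane}. We omit the immersions from the notation. By continuity, $P$ gives a ruling and $\Pi$ a directrix at each of their points in $X_1$. A member $\lambda$ of $\sK$ meeting $X_1$ lies in a unique $\alpha$-space $P_\lambda$.
\end{definition}

\begin{lemma}\label{l.alpha}
The normal bundle of an $\alpha$-space is $N_P\cong T_P(-1)\oplus\sO^{n-2p}$. In particular, all lines in $P$ are standard.
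\end{lemma}

\begin{proof}
Moving $x$ gives $n-p$ sections which span $N_P$ at $x$. Moving the ruling gives a section which vanishes at $x$ and, by \eqref{e.scroll}, is nonzero on every line through $x$. On such a line $N_P=\sO(1)\oplus\sO^{n-p-1}$. So these $n-p+1$ sections generate $N_P$, with kernel $\sO(-1)$.
\end{proof}

\begin{notation}
Write a $\beta$-plane as $\Pi=\BP V_3^*$ with $\dim V_3=3$, and let $N$ be its normal bundle. Let $W\subset V_3\otimes\sO$ be the bundle with fibers $W_h=\ker h$. For $0\neq y\in V_3$, let $\lambda_y\subset\Pi$ be the line $\{h(y)=0\}$.
\end{notation}

\begin{proposition}\label{p.monad}
There are vector spaces $Q$ and $F$, of dimensions $d-1$ and $d-p$, and a bilinear map $\omega:V_3\times Q\to F$, such that $N=N'\oplus\sO^c$ with an exact sequence
$$0\to N'\to\Hom(W,Q)\to\Hom(\wedge^2W,F)\to0.$$
The last map sends $\xi$ to $w\wedge w'\mapsto\omega(w,\xi w')-\omega(w',\xi w)$. Moreover $F^*=H^1(N^*(-2))$.
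\end{proposition}

\begin{proof}
Blow up $x\in\Pi\cap X_1$, and let $\phi$ be the projection to the directrix. On the lines through $x$ we have $N=\sO(1)^{p-1}\oplus\sO^{n-p-1}$. So the pull-back of $N$ fits in
$$0\to\phi^*E'\otimes\sO_\Pi(1)\to N\to\phi^*(N_x/E')\to0.$$
Here $E'=\bigoplus_{i\geq2}\sO(-a_i)$ is given by the tangent spaces of the scroll along the directrix, and $N_x/E'\cong\sO(1)^{d-1}\oplus\sO^c$. We have $R\phi_*\sO_\Pi(-1)=0$ and $R^1\phi_*\sO_\Pi(-2)=\sO(-1)$. Hence the only cohomology of $N^*$ is $H^0$, of dimension $c$. The only cohomology of $N^*(-1)$ is $H^1=:Q^*$, of dimension $d-1$. Since $H^0(N(-1))=H^0(E')=0$, the only cohomology of $N^*(-2)$ is $H^1=:F^*$.

A nonzero section of $N^*$ vanishes nowhere, as one sees on the lines through $x$. So Beilinson's spectral sequence (Theorem II.3.1.3 of \cite{OSS}) reduces to
$$0\to F^*\otimes\sO(-1)\to Q^*\otimes\Omega_\Pi(1)\to N^*/\sO^c\to0.$$
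Counting ranks gives $\dim F=d-p$. Now dualize. We have $\Omega_\Pi(1)=W$, and every map $\Hom(W,Q)\to\Hom(\wedge^2W,F)$ has the stated form. Finally, $N\to\sO^c$ splits, because moving $x$ gives sections spanning $N_x$.
\end{proof}

\begin{corollary}\label{c.monad}
Let $H_y$ and $C_y$ be the kernel and the cokernel of $\omega(y,\cdot):Q\to F$.
\begin{itemize}
\item[(1)] The sections of $N'$ are the $\xi\in\Hom(V_3,Q)$ for which $\omega(v,\xi v')$ is symmetric. The sections of $N$ vanishing at $h$ are the $h\otimes q$ with $\omega(W_h,q)=0$. For $h\in X_1$ they form a space of dimension $s-1$.
\item[(2)] On $\lambda_y$, the map $\xi\mapsto\xi(y)$ fits in an exact sequence
$$0\to H_y\otimes\sO(1)\to N'|_{\lambda_y}\to Q\otimes\sO\to C_y\otimes\sO(1)\to0.$$
So $\lambda_y$ is standard if $C_y=0$, and is not free otherwise.
\item[(3)] Let $\lambda_y$ be standard and $h\in\lambda_y$. Modulo $T_h\Pi$, the affine tangent space of $\tau(\sU^o_h)$ at $\lambda_y$ is $\Hom(W_h/y,H_y)$, and the normal space is $Q\oplus\C^c$. Let $\partial$ be the tangent direction of the pencil of lines of $\Pi$ through $h$. Then, up to a nonzero scalar, the second fundamental form satisfies $\II(\partial,q)=q$ for $q\in H_y$.
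\end{itemize}
\end{corollary}

\begin{proof}
(1) and (2) follow from the exact sequence. The number $s-1$ is $h^0(E'(1))$. For (3), differentiate the relation $\xi_t(y_t)=0$ for a family $\xi_t\in\Hom(W_h/y_t,H_{y_t})$.
\end{proof}

\begin{definition}
A line of $\Pi$ is {\em special} if it is not standard. There are finitely many special lines, since none passes through $x$.
\end{definition}

Let $\sB$ be a variety parametrizing the general $\beta$-planes and $e:\sP\to X$ the universal family. Then $\dim\sB=n+s-3$. By Corollary \ref{c.monad} (1), the tangent space of $\sB$ at a general $\Pi$ is $H^0(N)$. Modulo $T\Pi$, the differential $de$ along $\Pi$ is the evaluation map $H^0(N)\otimes\sO\to N$.

\section{The case of surfaces}\label{s.surface}

In this section the VMRT is $S(1,a)$ with $a\geq2$. One $\beta$-plane passes through a general point, so the $\beta$-planes are the leaves of a foliation $\sD\subset TX$ of rank 2. Each is the normalization of its image, because $\BP^2$ has no nontrivial \'etale quotient. Thus $e$ is birational.

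\begin{lemma}\label{l.kernel}
On a general $\Pi$, the determinant of $de$ vanishes on a reduced line $m$. The kernel of $de$ along $m$ is $\sO_m(-a)$.
\end{lemma}

\begin{proof}
We have $\det N=\sO(1)$, which gives $m$ and an exact sequence $0\to N^*\to\sO^{n-2}\to\sO_m(j)\to0$. The kernel in question is $\sO_m(-j)$. By Proposition \ref{p.monad}, $h^0(\sO_m(j-2))=h^1(N^*(-2))=a-1>0$. So $j=a$.
\end{proof}

\begin{lemma}\label{l.degree}
The line bundle $L=\det\sD$ has degree 1 on the members of $\sK$.
\end{lemma}

\begin{proof}
Let $P$ be a general $\alpha$-space. One line of $P$ lying in a $\beta$-plane passes through a general point of $P$. So these lines form a pencil, with a vertex $b$. Let $\Pi$ be the $\beta$-plane containing a general line of the pencil. The fiber $e^{-1}(b)$ has positive dimension at $(\Pi,b)$. Hence $b\in m$, and by Lemma \ref{l.kernel} this fiber is a smooth curve near $(\Pi,b)$. Call its members $\Pi_u$.

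The same reasoning applies to the $\alpha$-space $P_t$ containing a general line of $\Pi$ through $b$. So each $\Pi_u$ meets each $P_t$ in a line through $b$. The surface swept out by the lines $\BP T_bP_t$ is therefore also swept out by the lines $\BP T_b\Pi_u$. It is not a plane, because $T_bP_t$ modulo $T_b\Pi$ is $\Hom(W_b/y,H_y)$, which varies with $y$. So it is a smooth quadric.

The second ruling of this quadric identifies the pencils in the $P_t$ near $P$. Differentiating in $t$ gives a section of $TX|_P$, well defined modulo the tangent sheaf $\sO(1)$ of the pencil, and tangent to the $\Pi_u$. Its image in $N_P$ vanishes only at $b$, by Lemma \ref{l.alpha}. So on a general line of $P$ the bundle $\sD$ is an extension of $\sO$ by $\sO(1)$.
\end{proof}

Thus $L$ is the ample generator of $\Pic X$. Take for $\sB$ the normalization of the closure of the family of $\beta$-planes in the Chow variety, and for $\pi:\sP\to\sB$ the normalized universal family. By Proposition 4.10 of \cite{AD}, an equidimensional projective morphism of normal varieties, with a relatively ample line bundle and general polarized fiber $(\BP^2,\sO(1))$, is a projective bundle. So $\sP$ is the bundle of hyperplanes in the nef vector bundle $\sE=\pi_*e^*L$, with tautological class $H=e^*L$. The planes over a curve in $\sB$ sweep out a threefold. Hence $\det\sE$ is positive on every curve.

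\begin{proposition}\label{p.smooth}
$\sB$ is smooth. The Jacobian divisor of $e$ is a $\BP^1$-subbundle $Z\subset\sP$, and $2Z\sim 2H-\pi^*\det\sE$.
\end{proposition}

\begin{proof}
Compare the maps $e^*L\to e^*\wedge^2TX$ and $\wedge^2T_{\sP/\sB}\to e^*\wedge^2TX$. Their ratio is a rational section of $2H-\pi^*\det\sE$. It is regular where the fibers of $\pi$ are immersed, which is outside a subset of codimension 2. So it defines an effective divisor $R$. It does not vanish where $e$ is a local isomorphism, so $R=2m$ on a general fiber.

Let $\sB^o$ be the open set of points whose fibers are not contained in $R$. A general point of such a fiber maps to a regular point of $\sD$. Every plane of the family through that point contains the local leaf. So $e$ is quasi-finite there, hence a local isomorphism. It follows that $\sB^o$ is smooth, that $R=2Z$ over $\sB^o$ for a $\BP^1$-subbundle $Z$, and that $Z$ is the Jacobian divisor over $\sB^o$. The kernel of $de$ along $Z$ is then a line bundle $\sM$. It has degree $-a$ on every fiber of $Z\to\sB^o$. We must show that $\sB^o=\sB$.

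We claim that a rational curve $\gamma:\BP^1\to\sB$ which meets $\sB^o$ and has $\deg\gamma^*\sE\leq2$ lies in $\sB^o$. Suppose that $\gamma^*\sE=\sO(j)\oplus\sO^2$. The trivial quotient gives a surface $\BP^1\times\BP^1$ over $\gamma$ which $e$ contracts along $\gamma$. Over a point of $\sB^o$ it contains the fiber of $Z$. Its first nonzero derivative along $\gamma$ is a nonzero section of $\sM$ on that fiber, which is impossible. So $\gamma^*\sE=\sO(1)^2\oplus\sO$. Then $R$ is given over $\gamma$ by a nonzero element of
$$H^0(\Sym^2(\gamma^*\sE)\otimes\sO(-2))=\Sym^2\C^2,$$
and it contains no fiber. This proves the claim.

A general member $C$ of $\sK$ avoids the image of the exceptional locus of $e$. So $R\cdot C=0$, that is, $\det\sE\cdot\pi_*C=2$. Consider the closure of the family of cycles $\pi_*C$. By the claim, a chain of its members which meets $\sB^o$ stays in $\sB^o$. Take the quotient of $\sB$ by these chains (Theorem IV.4.16 of \cite{Ko}). If it had positive dimension, a general divisor on it would give a divisor on $X$ disjoint from a general $C$. This contradicts $\rho(X)=1$. So any two points of $\sB$ are joined by a chain, and $\sB^o=\sB$.
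\end{proof}

\begin{proposition}\label{p.surface}
We have $a\leq3$, and $X$ is determined by $a$ up to isomorphism.
\end{proposition}

\begin{proof}
Put $B=e(Z)$. The affine bundle $\sP\setminus Z$ over $\sB$ is isomorphic to $X\setminus B$, so $\Pic\sB\cong\mathbb Z$. The divisor $Z$ gives an exact sequence $0\to A\to\sE\to\sG\to0$ with $\sG=\pi_*(H|_Z)$. Proposition \ref{p.smooth} gives $A^{\otimes 2}=\det\sE$, so $A=\det\sG$.

As $Z$ is exceptional, $\sM$ is tangent to $Z$. So $e|_Z$ has constant rank $n-2$, and its fibers are connected. Therefore $B$ is smooth and $Z\to B$ is a smooth morphism of relative dimension 1, with relative tangent bundle $\sM$.

By Theorem 1.1 of \cite{Wa}, the projectivization of a rank 2 bundle over a projective manifold of Picard number 1 and dimension at least 2, if it has a second smooth morphism of relative dimension 1, is the full flag manifold of type $A_2$, $B_2$ or ${\rm G}_2$. This applies since $\dim\sB=n-2\geq3$. The degree $-a$ of $\sM$ on the fibers of $\pi$ is an entry of the Cartan matrix. So $a$ is 2 or 3, and it determines $Z\to\sB$.

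The class $H|_Z$ has degrees 1 and 0 on the two kinds of fibers, so $\sG$ is determined too. By Kodaira vanishing,
$${\rm Ext}^1(\sG,A)=H^1(\sB,\sG)=H^1(Z,H)=0.$$
Thus $\sE=\det\sG\oplus\sG$, and $X={\rm Proj}\bigoplus_jH^0(\sB,\Sym^j\sE)$ depends only on $a$.
\end{proof}

\section{Non-existence of special lines}\label{s.special}

In this section we assume that $\sK$ is unsplit and $s\geq2$. We prove the following.

\begin{theorem}\label{t.special}
If $2s\geq p$, a general $\beta$-plane has no special line.
\end{theorem}

Suppose that a general $\Pi$ has a special line $m=\lambda_g$. Let $b$ be a general point of $m$. Let $I\subset T_bX$ be the image of $de$ at $(\Pi,b)$, and let $r$ be its codimension. We show that $s\leq r\leq p-s$, and then exclude the case of equality.

By Corollary \ref{c.monad} (1), the kernel of $H^0(N)\otimes\sO\to N$ is $\sS(-1)$, where $\sS\subset Q\otimes\sO$ is a saturated subsheaf of rank $s-1$. It is a subbundle outside a finite set. Its fibers satisfy $\omega(W_h,\sS_h)=0$, so $\sS_h\subset H_y$ when $h\in\lambda_y$.

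\begin{lemma}\label{l.upper}
We have $r\leq p-s$. If equality holds, then $\sS$ is constant along a general line $\lambda$ through $b$, and $de$ is surjective along $\lambda\setminus\{b\}$.
\end{lemma}

\begin{proof}
On $\lambda$, the cokernel of $H^0(N)\otimes\sO\to N$ has length
$$\deg N+\deg\sS(-1)=p-s+\deg\sS,$$
and $\deg\sS\leq0$. Its length at $b$ is at least $r$.
\end{proof}

Let $\sF$ be the variety of flags $(\Pi',h,\lambda)$, where $\Pi'$ is a general $\beta$-plane, $h\in\lambda\subset\Pi'$, and $\sS$ is a subbundle at $h$. Suppose that $\lambda=\lambda_y$ meets $X_1$. Then $H_y$ is the space of normal directions of $\lambda$ in $P_\lambda$. Let $\Lambda(\Pi',h,\lambda)\cong\BP^s$ be the linear subspace of $P_\lambda$ which contains $\lambda$ and has normal directions $\sS_h$.

\begin{lemma}\label{l.Lambda}
These spaces extend to a $\BP^s$-bundle over $\sF$ with a morphism to $X$. Each fiber $\Lambda(\Pi',h,\lambda)$ contains $\lambda$ and is immersed at $h$. The values at $h$ of the global sections of $TX$ on this fiber include the image of $de$ at $(\Pi',h)$.
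\end{lemma}

\begin{proof}
The flags for which $\lambda$ misses $X_1$ have codimension at least 2. Off this set, $T_h\Lambda/T_h\lambda$ splits an extension of $\Hom(W_h/y,\sS_h)$ by $T_h\Pi'/T_h\lambda$. This extension is defined on all of $\sF$, so the splitting extends. Thus $T_h\Lambda$ extends to a subbundle of the pull-back of $TX$, and Lemma \ref{l.span} applies. The sections are obtained by differentiating along $\sF$.
\end{proof}

\begin{proposition}\label{p.steiner}
On $\Lambda=\Lambda(\Pi,b,m)$ there is an exact sequence
$$TX|_\Lambda\to\sO^{n-p-s}\to\sO(1)^f\to0$$
with $f\geq 1$. Consequently $r\geq s$, and no line of $\Lambda$ is free.
\end{proposition}

\begin{proof}
Fix a line $\ell_0\neq m$ of $\Pi$ through $b$. Let $\Delta$ be a small affine neighborhood of $g$ in the dual plane, and put $\Delta^*=\Delta\setminus\{g\}$. For $y\in\Delta$ put
$$h(y)=\lambda_y\cap\ell_0,\qquad \sS_y=\sS_{h(y)},\qquad\Lambda_y=\Lambda(\Pi,h(y),\lambda_y).$$
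We may assume that $\lambda_y$ meets $X_1$ for $y\in\Delta^*$, and we write $P_y$ for its $\alpha$-space. Trivialize the family of the $\Lambda_y$ as $\Delta\times\BP^s$, so that $\lambda_y$ is a fixed line $\ell$. Let $\sE$ be the pull-back of $TX$ and let $T$ be the pull-back of $T\BP^s$.

\medskip\noindent{\em Step 1: the trivial quotient.}
For $y\in\Delta^*$, Lemma \ref{l.alpha} gives
$$N_{P_y}|_{\Lambda_y}=T(-1)\oplus\sO^{n-p-s}.$$
We identify the trivial quotient by restricting to $\lambda_y$. At $x\in\lambda_y\cap X_1$, the fiber of $T(-1)$ is the image of $T_x\Lambda_y$ under the derivative \eqref{e.scroll}. By Corollary \ref{c.monad} (3), its image in $Q\oplus\C^c$ is $\sS_y$. So the trivial quotient is $Q/\sS_y\oplus\C^c$. These spaces form a bundle on $\Delta$, whose pull-back we call $\sR$. The map $\sE\to\sR$ extends over $\Lambda$, which has codimension 2. On $\Delta\times\ell$ it is induced by $\xi\mapsto\xi(y)$.

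\medskip\noindent{\em Step 2: its kernel $\sE_2$ is locally free.}
The direct image $\sH$ of $\sE(-1)$ on $\Delta$ is reflexive, hence locally free. Over $\Delta^*$ its fiber is $H^0(TP_y(-1)|_{\Lambda_y})$, so it has rank $p+1$. It contains the direct image of $T(-1)$ as a subbundle, because $\Lambda$ is generically immersed. So $\sE_1=\sH(1)/\sO$, the quotient by the Euler field, is a vector bundle. It is an extension of $\sO(1)^{p-s}$ by $T$. It maps to $\sE$, and over $\Delta^*$ it is identified with $TP_y|_{\Lambda_y}$.

We now construct $s+1$ sections of $\sE$ by differentiating along $\sF$. Two come from moving $\lambda_y$ in $\Pi$. For the others, parametrize $\ell_0$ by $h_t\in V_3^*$ and take a local frame $q_i(t)$ of $\sS$ along $\ell_0$. Each $h_t\otimes q_i(t)$ lies in $H^0(N)$, hence so does its derivative $\xi_i(t)$. When $h_t(y)=0$, the vector $\xi_i(t)(y)$ is a nonzero multiple of $q_i(t)$. Lift the $\xi_i$ to tangent vectors of $\sF$ along $\Delta$.

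Restriction to $\lambda_y$ shows that, for $y\in\Delta^*$, these $s+1$ sections project to a basis of $H^0(\Lambda_y,T(-1))$. So over $\Delta^*$ we have an exact sequence
$$0\to\sO(-1)\to\sE_1\oplus\sO^{s+1}\to\sE_2\to0.$$
The first map extends over $\Lambda$. Its component $\sO(-1)\to\sO^{s+1}$ is given by a square matrix of functions on $\Delta$. This matrix is invertible on $\Delta^*$, hence on $\Delta$. So the cokernel of the extended map is a vector bundle, an extension of $T(-1)$ by $\sE_1$. It equals $\sE_2$, since both are reflexive.

\medskip\noindent{\em Step 3: the cokernel.}
We have an exact sequence
$$0\to\sE_2\to\sE\to\sR\to\sQ\to0$$
with $\sQ$ supported in $\Lambda$. Let $C$ be the cokernel of $\omega(y,\cdot):Q\otimes\sO_\Delta\to F\otimes\sO_\Delta$. It has finite length $l$, and $l>0$ because $m$ is special. The image of $N'\to Q$ contains $\sS_y$, by the sections $\xi_i$. So Corollary \ref{c.monad} (2), in families, gives $\sQ|_{\Delta\times\ell}=C\otimes\sO_\ell(1)$.

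Thus $\sQ\neq0$, and the resolution shows that $\sQ$ is Cohen--Macaulay of codimension 2. Its direct image $\overline\sQ$ on $\BP^s$ is therefore a vector bundle, and $\overline\sQ|_\ell=\sO(1)^l$. By duality, $\overline\sQ^*$ is the direct image of
$${\mathcal Ext}^2(\sQ,\sO)={\rm coker}(\sE^*\to\sE_2^*).$$
Where $\Lambda$ is immersed, $\sE^*\to T^*$ is surjective, so $(\sE_2/T)^*$ surjects onto this cokernel. The bundle $(\sE_2/T)^*(1)$ is an extension of $\sO^{p-s}$ by $\Omega_{\BP^s}(2)$, so it is globally generated. Hence $\overline\sQ^*(1)$ is generically generated by global sections. Its first Chern class is zero, so it is trivial.

We conclude that $\overline\sQ=\sO(1)^l$, on which $\sO_\Delta$ acts by constant matrices. Therefore $\sQ|_\Lambda=\sO(1)^f$ with $f\geq1$. This gives the exact sequence.

\medskip\noindent{\em Step 4: consequences.}
The kernel $\sG$ of $\sO^{n-p-s}\to\sO(1)^f$ is a quotient of $TX|_\Lambda$ of negative degree. So no line of $\Lambda$ is free. By Lemma \ref{l.Lambda}, the sections of $\sG$ span a subspace of codimension at most $r$ in $\sG_b$. They are constant vectors, so they span a trivial subbundle. The quotient has rank at most $r$ and total Chern class $(1+t)^{-f}$, where $t$ is the hyperplane class. The coefficient of $t^s$ is nonzero, so $r\geq s$.
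\end{proof}

\begin{proof}[Proof of Theorem \ref{t.special}]
By Lemma \ref{l.upper} and Proposition \ref{p.steiner}, we have $p=2s$ and $r=s$, and $m$ is the only special line of $\Pi$. We will find a free line in $\Lambda$.

Let $\lambda$ be a general line of $\Pi$ through $b$, and put $P=P_\lambda$. The sections of $N$ generate the trivial quotient of $N|_\lambda$. Hence
\begin{equation}\label{e.span}
I+T_bP=T_bX,\qquad\dim(I\cap T_bP)=s.
\end{equation}
Let $G$ be the variety of lines of $P$ lying in $\beta$-planes. Those through a general $x\in P$ fill a linear subspace $\Lambda_x\cong\BP^s$, so $\dim G=p+s-2$. Since $\sS$ is constant along $\lambda$, we have $\Lambda(\Pi,b,\lambda)=\Lambda_x$ for general $x\in\lambda$.

A general member of $G$ meets the special line of its plane in a point. This defines a rational map $G\dasharrow P$ sending $\lambda$ to $b$. Let $\Xi$ be the closure of its image. Then $T_b\Xi\subset I\cap T_bP$. If $\dim\Xi=s$, equality holds, so $\lambda$ is tangent to $\Xi$ at $b$. By generality, so are the other lines in the fiber over $b$. This gives $p-2\leq s-1$, which is false for $s\geq2$.

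So $\dim\Xi\leq s-1$, and the fiber over $b$ has dimension at least $p-1$. Thus $\dim\Xi=s-1$, and a general line of $P$ through $b$ belongs to this fiber. It follows that $\Xi\subset\Lambda_x$ for general $x$. Two general $\Lambda_x$ are distinct, so $\Xi$ is a linear space of dimension $s-1\geq1$.

We have found a $(p-1)$-dimensional family of $\beta$-planes $\Pi'$ through $b$. The kernel of $de$ at $(\Pi,b)$ has dimension $s-1+r=p-1$. So this family is the only component of $e^{-1}(b)$ through $(\Pi,b)$, and it does not depend on $\lambda$.

Now let $\lambda_t$ run through the lines of $\Pi$ through $b$, with $\lambda_0=m$. Let $P_t$ and $\Xi_t$ be the corresponding spaces, for general $t$. A general $\Pi'$ meets $P_t$ in a line $\lambda'_t$ through $b$, and $\Xi_t\subset\Lambda(\Pi',b,\lambda'_t)$. Choose a line of $\Xi_t$ through $b$, algebraically in $t$, and let $m'$ be its limit in $\sU_b$ as $t\to0$. Then $m'$ lies in $\Lambda$, and in $\Lambda(\Pi',b,\lambda'_0)$ for every general $\Pi'$, where $\lambda'_0=\lim\lambda'_t$.

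By Lemma \ref{l.Lambda}, the values at $b$ of the sections of $TX|_{m'}$ include $I$ and all the $T_b\Pi'$. The latter span a space containing $T_bP$. By \eqref{e.span}, $m'$ is free. This contradicts Proposition \ref{p.steiner}.
\end{proof}

\section{A map to the Grassmannian}\label{s.map}

In this section we assume that $p\geq3$ and that a general $\beta$-plane has no special line. Let $Z\subset\Gr(p,TX)$ be the closure of the set of rulings. Let $\pi:Z\to X$ be the projection, $T^\pi$ its relative tangent sheaf, and $E\subset\pi^*TX$ the tautological bundle.

\begin{proposition}\label{p.M}
There is a Zariski open set $M\subset X$, containing a general $\beta$-plane, over which the following hold.
\begin{itemize}
\item[(1)] $\pi$ is a $\BP^1$-bundle.
\item[(2)] On each fiber, $\pi^*TX/E\cong\sO(1)^d\oplus\sO^c$, and the derivative $E\otimes T^\pi\to\pi^*TX/E$ is an injection of bundles.
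\item[(3)] The lifts of the $\alpha$-spaces are leaves of a foliation $\widetilde E\subset TZ$ which $d\pi$ maps isomorphically to $E$.
\end{itemize}
\end{proposition}

\begin{proof}
The conditions are Zariski open, so we check them near an arbitrary point $h$ of a general $\Pi$. The lines of $\Pi$ through $h$ form a compact curve $\Gamma\subset\sU^o_h$.

Over $X_1$, the rulings define a field of hyperplanes in the relative tangent bundle of $\mu$, on which $\II$ vanishes. The same vanishing holds for limits of these hyperplanes. Along $\Gamma$, the form $\II(\partial,\cdot)$ is injective on $H_y$, by Corollary \ref{c.monad} (3). So $\II$ vanishes on at most two hyperplanes. None of them contains $\partial$, because $p\geq3$. By Zariski's main theorem, the field of hyperplanes extends to a neighborhood of $\Gamma$. It defines a holomorphic map $\gamma$ from this neighborhood to $\Gr(p,TX)$.

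The space $\gamma(\lambda_y)$ meets $T_h\Pi$ in $T_h\lambda_y$, and projects onto $\Hom(W_h/y,H_y)$ in $N_h$. So $\gamma$ embeds $\Gamma$. Along $\Gamma$, the quotient of $T_hX$ by $\gamma$ is an extension of $\sO(1)^{d-1}\oplus\sO^c$ by $\sO(1)$. Together with Corollary \ref{c.monad} (3), this gives (2) along $\gamma(\Gamma)$.

The map $\gamma$ has generic rank $n+1$. It has rank at least $n+1$ along $\Gamma$, since $\mu$ is smooth. So it maps a neighborhood of $\Gamma$ onto a manifold which is a $\BP^1$-bundle over a neighborhood of $h$. This manifold agrees with $Z$ over $X_1$, hence everywhere. This gives (1).

The lifting $E\to TZ$ in (3) is defined over $X_1$. It sends $\tau(u)$ to the image under $d\gamma$ of the tangent direction at $u$ of the fiber of $\sU\to\sK$. This depends holomorphically on $u$. The points $\tau(u)$ with $\gamma(u)=z$ fill an open subset of $\BP E_z$. So the lifting extends holomorphically.
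\end{proof}

Every divisor on $X$ meets $\Pi$. So $X\setminus M$ has codimension at least 2, and $M$ is simply connected. From now on $Z$ denotes $\pi^{-1}(M)$. By (2), each fiber of $\pi$ gives a rational normal scroll, so \eqref{e.scroll} applies to it.

\begin{lemma}\label{l.c}
We have $c=0$.
\end{lemma}

\begin{proof}
The bundle $\pi_*(\pi^*TX/E)^*\subset\Omega_M$ has rank $c$. On $\Pi$ it is the summand $\sO^c$ of $N^*$. So its determinant is trivial, and it gives a nonzero holomorphic $c$-form on the Fano manifold $X$.
\end{proof}

\begin{lemma}\label{l.parallel}
Let $\sG$ be a vector bundle on $Z$ which is trivial on the fibers of $\pi$ and has a partial connection along $\widetilde E$. Then $\sG$ has a global frame which is parallel along $\widetilde E$.
\end{lemma}

\begin{proof}
Write $\sG=\pi^*\sG_0$. Since $c=0$, we have $\pi_*E^*=\Omega_M$. So the partial connection descends to a holomorphic connection on $\sG_0$. Then $\sG_0$ is trivial on every rational curve in $M$. The curvature therefore vanishes along rational curves on which $TM$ is ample. These cover a dense subset of $M$, so the connection is flat. As $M$ is simply connected, we obtain the frame.
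\end{proof}

\begin{proposition}\label{p.map}
Put $k=d-p$. There are a vector space $V$ of dimension $d+2$, a subspace $A\subset\wedge^2V^*$ of dimension $k$, and an open immersion
$$\Phi:M\to X_A:=\Gr(2,V)\cap\BP A^\perp$$
with the following properties. The section is transversal along $\Phi(M)$. The bundle $L=\Phi^*\sO(1)$ has degree 1 on $\sK$. For general $y\in\BP V$, the space $V_y=\{v:\sigma(y,v)=0\text{ for all }\sigma\in A\}$ has dimension $p+2$, and $\BP(V_y/y)$ is the image of a general $\alpha$-space.
\end{proposition}

\begin{proof}
{\em Step 1: the map.}
Put $\sN=TZ/\widetilde E$. It is the pull-back of the tangent bundle of the local leaf spaces. The Atiyah extensions of the canonical bundles of these leaf spaces glue to
$$0\to\sO\to\sA\to\sN\to0.$$
All three bundles have partial connections along $\widetilde E$. On a fiber $\ell$ of $\pi$ we have $\sN=T\ell\oplus\sO(1)^d$. The canonical bundle has nonzero degree on $\ell$, so the preimage of $T\ell$ in $\sA$ is $\sO(1)^2$. Hence $\sA|_\ell=\sO(1)^{d+2}$.

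By Lemma \ref{l.parallel}, applied to $\End\sA$, we have $\BP\sA=Z\times\BP V$ compatibly with the partial connection. The subbundle $\sO\subset\sA$ gives a map $\psi:Z\to\BP V$. It is constant on the leaves and embeds each fiber of $\pi$ as a line. This defines $\Phi:M\to\Gr(2,V)$. These maps are algebraic, since the parallel sections of the reflexive sheaf $\pi_*\End\sA$ extend over $X\setminus M$.

\medskip\noindent{\em Step 2: $\psi$ is a submersion with irreducible general fiber.}
By construction $\psi^*T\BP V=\sN$, so $d\psi$ is a parallel endomorphism of $\sN$. It acts on $T^\pi$ by a nowhere vanishing function, which must be a constant $\kappa$. Then $d\psi-\kappa$ kills $T^\pi$ and its derivatives along $\widetilde E$. These span the preimage $\sH\subset\sN$ of $E\otimes T^\pi\subset\sN/T^\pi$. By \eqref{e.scroll}, $d\psi-\kappa$ induces zero on $\sN/T^\pi$. So $d\psi$ is invertible. It follows that $\psi$ is a submersion and $\Phi$ is an immersion.

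Let $Y\to\BP V$ be the finite part of the Stein factorization of a smooth compactification of $\psi$. It is a local isomorphism along the image of $Z$. So the image of $\ell$ is a connected component of the preimage of a line, and it maps to that line with degree 1. This preimage is connected (Theorem 3.3.3 of \cite{La}). Hence $Y=\BP V$.

\medskip\noindent{\em Step 3: the linear equations.}
A general member $C$ of $\sK$ lies in $M$ and lifts to a leaf. On this lift $\sN$ has degree 0, and $\pi^*TX/E$ has degree 1 by Lemma \ref{l.alpha}. So $T^\pi$ has degree $-1$. Since $T^\pi=\pi^*L^{-1}\otimes\psi^*\sO(2)$, we get $L\cdot C=1$.

Thus $\Phi$ maps a general $\alpha$-space, on which $\psi=y$, linearly onto a $\BP^p\subset\BP(V/y)$. So $(\psi,\Phi\circ\pi)$ is generically injective, and hence so is $\Phi$. Moreover, along this $\alpha$-space, $\sH$ is the subspace of $T_y\BP V$ given by this $\BP^p$. So $\sH$ is parallel.

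By \eqref{e.scroll}, the bundle $(\sN/\sH)^*\otimes\psi^*\sO(2)$, of rank $k$, is trivial on the fibers of $\pi$. By Lemma \ref{l.parallel} it has a parallel frame. By Step 2 this frame descends to $k$ sections of $\Omega_{\BP V}(2)$ on $\psi(Z)$. The open set $\psi(Z)$ contains a line, so its complement has codimension at least 2. The sections therefore extend, and span a subspace $A\subset H^0(\Omega_{\BP V}(2))=\wedge^2V^*$.

They annihilate $T^\pi$, so $\Phi(M)\subset X_A$. They are independent at each point of $\psi(Z)$, so the section is transversal along $\Phi(M)$, of dimension $2d-k=n$. Hence $\Phi:M\to X_A$ is \'etale and generically injective, that is, an open immersion.
\end{proof}

\section{Proof of Theorems \ref{t.main} and \ref{t.surface}}\label{s.proof}

We keep the assumptions of Section \ref{s.map}, and assume $2s\geq p$. It remains to exclude that $X_A$ has a divisor, or a further component, outside $\Phi(M)$.

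Let $\Sigma\subset\BP V$ be the set of points $g$ for which
$$A_g=\{\sigma\in A:\sigma(g,\cdot)=0\}$$
is nonzero. If $f=\dim A_g$, then $\dim V_g=p+f+2$. The section $X_A$ fails to be transversal exactly on
$$S_A=\{U\in X_A: U\subset\ker\sigma\text{ for some }0\neq\sigma\in A\}.$$

Extend $L$ to the ample generator of $\Pic X$, and call a curve of $L$-degree 1 a {\em line}. Let $X'\supset M$ be the complement of the base locus of $\Phi$. Put $B=\Phi^{-1}(S_A)\subset X'$. On $M$, the bundle $TX$ is the kernel of $\Phi^*T\Gr(2,V)\to A^*\otimes L$. By reflexivity the same holds on $X'$. This has two consequences. First, $\Phi$ is an open immersion into $X_A$ on $X'\setminus B$. Second, the cokernel has a locally free resolution of length 2, so its support $B$ is empty or of pure codimension 2. Also, a line meeting $X'\setminus B$ is not contracted by $\Phi$, so it lies in $X'$.

\begin{lemma}\label{l.access}
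Let $y\in\BP V$ be general and $g\in\BP V_y\cap\Sigma$. Then $\BP(V_g/g)\subset X_A$ is disjoint from $S_A$.
\end{lemma}

\begin{proof}
The $\alpha$-space $P$ over $y$ is covered by lines through a point of $M$, so it lies in $X'$. It misses $B$ because $y\notin\Sigma$. Let $b\in P$ be the point with $\Phi(b)=\langle y,g\rangle$.

We use the following remark twice. Consider a limit of planes in $X'\setminus B$ which passes through $b$. It has degree 1 and is covered by lines through $b$. So it lies in $X'$, and $\Phi$ maps it isomorphically to a plane. It has no isolated point of intersection with $B$. Indeed, $X$ is smooth and $B$ has codimension 2, so such a point would persist on the nearby planes.

A general $\beta$-plane lies in $M$ and is not contained in an $\alpha$-space. So $\Phi$ maps it to a plane of the form $\Gr(2,V_3)$. Let $\Pi_0$ be a limit of general $\beta$-planes passing through $b$. Then $\Phi(\Pi_0)=\Gr(2,V_3)$ for some $V_3\supset\langle y,g\rangle$. If $\Pi_0\cap B$ contained a curve, the corresponding lines would cover $\BP V_3$, and we would have $y\in\Sigma$. So $\Pi_0\cap B=\emptyset$.

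Let $m\subset\Pi_0$ be the line $\{U\ni g\}$. It is a limit of lines in general $\alpha$-spaces. So it lies in a limit $\Lambda$ of planes in general $\alpha$-spaces, and $\Phi(\Lambda)\subset\BP(V_g/g)$. The set $\Lambda\cap B$ misses $m$. So it is finite, hence empty.

The lines of $\BP(V_g/g)$ through $\Phi(b)$ which are near $\Phi(m)$ lift to lines through $b$. The closure $Y$ of their union is covered by lines through $b$, so $Y\subset X'$. It contains $\Lambda$. The map $\Phi:Y\to\BP(V_g/g)$ is finite and birational, hence an isomorphism. If $Y\cap B$ were nonempty, it would have codimension at most 2 in the projective space $Y$, and would meet $\Lambda$. So it is empty.
\end{proof}

We recall Hopf's lemma. If a bilinear map on $\C^u\times\C^v$ is nonzero on every pair of nonzero vectors, then its image spans a space of dimension at least $u+v-1$.

\begin{lemma}\label{l.Sigma}
$\Sigma$ has codimension at least $p+2$. For general $y$, every $g\in\BP V_y$ satisfies $\dim A_g\leq1$.
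\end{lemma}

\begin{proof}
Call $g\in\Sigma$ {\em good} if $\BP(V_g/g)$ misses $S_A$. This is an open condition on $\Sigma$. Let $\Sigma_f$ be the set of good points with $\dim A_g=f$. At a smooth point $g$ of $\Sigma_f$, the covectors $\sigma(\cdot,v)$ with $\sigma\in A_g$ and $v\in V_g$ are conormal to $\Sigma_f$. Since $g$ is good, Hopf's lemma applies to $A_g\times V_g/g$. So $\Sigma_f$ has codimension at least $2f+p$.

A component of $\Sigma$ of codimension at most $p+1$ would meet a general $\BP V_y\cong\BP^{p+1}$. By Lemma \ref{l.access} its general point would be good, a contradiction.

Next, $g\in\BP V_y$ is equivalent to $y\in\BP V_g$. The union of the $\BP V_g$ over $\Sigma_f$ has dimension at most
$$(d+1-2f-p)+(p+f+1)=d+2-f.$$
For $f\geq2$ it is not dense in $\BP V$. Together with Lemma \ref{l.access}, this proves the second assertion.
\end{proof}

\begin{lemma}\label{l.balanced}
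All $a_i$ are at most 2.
\end{lemma}

\begin{proof}
Let $x$ be general and put $U=\Phi(x)\subset V$. On the line $\BP U$ we have exact sequences
$$0\to E(1)\to (V/U)\otimes\sO\to A^*\otimes\sO(1)\to0,$$
$$0\to E\to T_xX\otimes\sO\to (V/U)\otimes\sO(1)\to0.$$
Put $\sG=E^*(-2)=\bigoplus\sO(a_i-2)$. The first sequence identifies the pairing $U\otimes A\to(V/U)^*$ with the multiplication $H^0(\sO(1))\otimes H^0(\sG)\to H^0(\sG(1))$. The second identifies $U\otimes(V/U)^*\to T^*_xX$ with $H^0(\sO(1))\otimes H^0(\sG(1))\to H^0(\sG(2))$.

The space $V_U=\bigcap_{y\in U}V_y$ has dimension $s+2$. An element $v\in V_U$ defines a map $A\to(V/U)^*$ by $\sigma\mapsto\sigma(v,\cdot)$. The spaces $V_U$ form a vector bundle near $x$. So for each $\xi\in T_xX\subset\Hom(U,V/U)$ there is $v'\in V$ with
$$\sigma(v,\xi w)+\sigma(v',w)=0\quad\text{for all }w\in U,\ \sigma\in A.$$
Hence $\sum\sigma_j(w_j,\cdot)=0$ implies $\sum\sigma_j(v,\xi w_j)=0$ for all $\xi$. In other words, the map $H^0(\sG)\to H^0(\sG(1))$ defined by $v$ respects linear relations. So it is induced by a sheaf homomorphism on each summand of $\sG$ of nonnegative degree.

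Suppose that $a=a_p\geq3$. Let $u$ and $u'$ be the numbers of $a_i$ equal to $a$ and to $a-1$. We obtain a bilinear map
$$V_U\times\Hom(\sO(a-2),\sG)\to\Hom(\sO(a-2),\sG(1)),$$
where the three spaces have dimensions $s+2$, $u$ and $2u+u'$. Since $u+u'\leq p-s\leq s$, Hopf's lemma shows that some nonzero $g\in V_U$ kills a subsheaf $\sO(a-2)\subset\sG$. Then $\dim A_g\geq a-1\geq2$. But $g\in V_y$ for a general $y\in U$. This contradicts Lemma \ref{l.Sigma}.
\end{proof}

\begin{proposition}\label{p.final}
$X_A$ is a transversal linear section, and $\Phi$ extends to an isomorphism $X\cong X_A$.
\end{proposition}

\begin{proof}
By Lemma \ref{l.balanced}, $k=p-s\leq p/2$. By Lemma \ref{l.Sigma}, $\dim\Sigma\leq k-1$. So the lines contained in $\Sigma$ form a family of dimension at most $2k-4$, which is less than $n-2=2p+k-2$.

Let $X_A^o\subset X_A$ be the complement of this family. The section is transversal along $X_A^o$. Moreover $X_A^o$ is irreducible, being the image of the $\BP^p$-bundle
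$$\{(y,U): y\notin\Sigma,\ y\subset U\subset V_y\}\to\BP V\setminus\Sigma.$$
Every component of $X_A$ has dimension at least $n$. So $X_A$ is an irreducible complete intersection in $\Gr(2,V)$ which is smooth in codimension 1. In particular it is normal.

We claim that every prime divisor $D\subset X_A$ meets $\Phi(M)$. Consider its preimage in the $\BP^p$-bundle. If the preimage dominates $\BP V$, then $D$ meets a general line in a general fiber, and that line lies in $\Phi(M)$. Otherwise the preimage contains all fibers over a hypersurface of $\BP V$. This hypersurface meets the line $\BP\Phi(x)\subset \BP V\setminus\Sigma$ for $x\in M$, so $\Phi(x)\in D$.

Thus $\Phi$ is an isomorphism in codimension 1 between normal projective varieties, and it identifies the ample bundles $L$ and $\sO(1)$. So it is an isomorphism. As the scheme $X_A$ is smooth of dimension $2d-k$, the section is transversal.
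\end{proof}

\begin{proof}[Proof of Theorem \ref{t.surface}]
Let $a=1$. The tangent lines of the quadric surface $S(1,1)$ span $\wedge^2\C^4$. By Propositions 1.2.1 and 1.2.2 of \cite{HM99}, the distribution spanned by the VMRT is integrable, and hence is all of $TX$. So $n=4$, and $X$ is the quadric $\Gr(2,4)$ by \cite{Mk}.

Let $a\geq2$. By Proposition \ref{p.surface}, $a\leq3$ and there is at most one $X$ for each $a$. A smooth hyperplane section of $\Gr(2,5)$ has VMRT $S(1,2)$, and $\bX$ has VMRT $S(1,3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main} and Corollary \ref{c.main}]
For $p=2$ the theorem is Theorem \ref{t.surface}. For $p\geq3$ we have $s\geq2$, and a general $\beta$-plane has no special line by Theorem \ref{t.special}. So Lemma \ref{l.balanced} and Proposition \ref{p.final} give (ii). In case (ii) we have $n=p+d$ and $a_p\leq2$, which proves the corollary.
\end{proof}

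\begin{thebibliography}{HM04}

\bibitem[Ar]{Ar} Araujo, C.: Rational curves of minimal degree and characterizations of projective spaces. Math. Ann. {\bf 335} (2006) 937--951

\bibitem[AD]{AD} Araujo, C. and Druel, S.: On codimension 1 del Pezzo foliations on varieties with mild singularities. Math. Ann. {\bf 360} (2014) 769--798

\bibitem[HH]{HH} Hong, J. and Hwang, J.-M.: Characterization of the rational homogeneous space associated to a long simple root by its variety of minimal rational tangents. Adv. Stud. Pure Math. {\bf 50} (2008) 217--236

\bibitem[HK]{HK} Hong, J. and Kim, S.-Y.: Characterizations of smooth projective horospherical varieties of Picard number one. arXiv:2203.10313

\bibitem[Hw01]{Hw01} Hwang, J.-M.: Geometry of minimal rational curves on Fano manifolds. ICTP Lect. Notes {\bf 6} (2001) 335--393

\bibitem[HL21]{HL21} Hwang, J.-M. and Li, Q.: Characterizing symplectic Grassmannians by varieties of minimal rational tangents. J. Diff. Geom. {\bf 119} (2021) 309--381

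\bibitem[HL]{HL} Hwang, J.-M. and Li, Q.: Recognizing the ${\rm G}_2$-horospherical manifold of Picard number 1 by varieties of minimal rational tangents. arXiv preprint, December 2022

\bibitem[HM97]{HM97} Hwang, J.-M. and Mok, N.: Uniruled projective manifolds with irreducible reductive $G$-structures. J. reine angew. Math. {\bf 490} (1997) 55--64

\bibitem[HM99]{HM99} Hwang, J.-M. and Mok, N.: Varieties of minimal rational tangents on uniruled projective manifolds. Math. Sci. Res. Inst. Publ. {\bf 37} (1999) 351--389

\bibitem[HM04]{HM04} Hwang, J.-M. and Mok, N.: Birationality of the tangent map for minimal rational curves. Asian J. Math. {\bf 8} (2004) 51--63

\bibitem[Ka]{Ka} Kanemitsu, A.: Fano manifolds and stability of tangent bundles. J. reine angew. Math. {\bf 774} (2021) 163--183

\bibitem[Ke]{Ke} Kebekus, S.: Families of singular rational curves. J. Alg. Geom. {\bf 11} (2002) 245--256

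\bibitem[Ko]{Ko} Koll\'ar, J.: {\em Rational curves on algebraic varieties.} Springer, 1996

\bibitem[KM]{KM} Koll\'ar, J. and Mori, S.: {\em Birational geometry of algebraic varieties.} Cambridge Univ. Press, 1998

\bibitem[La]{La} Lazarsfeld, R.: {\em Positivity in algebraic geometry I.} Springer, 2004

\bibitem[Mk]{Mk} Mok, N.: Recognizing certain rational homogeneous manifolds of Picard number 1 from their varieties of minimal rational tangents. AMS/IP Stud. Adv. Math. {\bf 42} (2008) 41--61

\bibitem[OSS]{OSS} Okonek, C., Schneider, M. and Spindler, H.: {\em Vector bundles on complex projective spaces.} Birkh\"auser, 1980

\bibitem[Pa]{Pa} Pasquier, B.: On some smooth projective two-orbit varieties with Picard number 1. Math. Ann. {\bf 344} (2009) 963--987

\bibitem[Wa]{Wa} Watanabe, K.: $\BP^1$-bundles admitting another smooth morphism of relative dimension one. J. Algebra {\bf 414} (2014) 105--119; arXiv:1201.3558

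\end{thebibliography}
\end{document}
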